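\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\V}{\Vert}

\begin{document}
\title[The Lindenstrauss Sequence is Quasi-greedy]
      {A Short Proof that the Lindenstrauss Sequence is Quasi-greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dilworth and Mitra obtained a conditional quasi-greedy basis of $l_1$ by
proving that the Lindenstrauss sequence is quasi-greedy with constant $3$. We
prove their theorem in a few lines, with constant $2$, by comparing two sums
term by term. A refinement shows that the best constant is $5/3$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, scalars are real or complex, $\{e_i\}_{i=1}^\infty$ are the unit
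vectors of $l_1$, and $z(j)$ is the $j^{\rm th}$ coordinate of $z\in l_1$. We
are concerned with a notion due to Konyagin and Temlyakov \cite{KT}:

\begin{definition}
Let $\{x_i\}_{i=1}^\infty$ be a seminormalized basic sequence with coefficient
functionals $\{x_i^*\}_{i=1}^\infty$. For $z\in[x_i]$ and $m\in\mathbb N$, put
$$
  \mathcal G_m(z)=\sum_{i\in A}x_i^*(z)x_i,
$$
where $A$ indexes $m$ coefficients of $z$ of largest modulus. The sequence is
{\it quasi-greedy with constant $C$\/} if $\V\mathcal G_m(z)\V\le C\V z\V$ for
all $z$, all $m$, and all such choices of $A$.
\end{definition}

Answering a question of Wojtaszczyk, who had treated $l_p$ for $1<p<\infty$ in
\cite{W}, Dilworth and Mitra \cite{DM} showed that $l_1$ has a conditional
quasi-greedy basis. Their main theorem says that the basic sequence of
Lindenstrauss \cite{L} is quasi-greedy with constant $3$. Its proof follows
the cancellation between $\mathcal G_m(z)$ and $z-\mathcal G_m(z)$ through
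three inductively defined families of sets. Albiac, Ansorena, and Wojtaszczyk
\cite[Theorem~4.5]{AAW}, with the help of auxiliary lemmas, extended the
theorem to a class of sequences in $l_p$, $0<p\le1$. A different and more
general construction of conditional quasi-greedy bases is given in \cite{DKK}.

In this note we prove the Dilworth--Mitra theorem from the triangle inequality
alone, with no induction and no lemmas. We write the norm as a sum of
nonnegative terms, each of which is at most doubled by $\mathcal G_m$. The
terms are not new: they are the increments of the norms of the partial sums,
and the formula for one such increment is recorded in \cite[Section~3]{AAW}.
Our contribution is to compare them one at a time. We know of no earlier
appearance of this argument, or of the best constant, although we have not
made a line-by-line comparison with the proof in \cite{AAW}.

From now on $\{x_i\}_{i=1}^\infty$ is the Lindenstrauss sequence,
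$$
  x_i=e_i-\tfrac12(e_{2i+1}+e_{2i+2}),
$$
and $F_n=[x_i:1\le i\le n]$. We call $j'=\lfloor(j-1)/2\rfloor$ the
{\it parent\/} of $j\in\mathbb N$. Thus $1'=2'=0$, and each $i\in\mathbb N$ is
the parent of exactly two integers, $2i+1$ and $2i+2$.

The following classical properties (see \cite{L}, \cite[Ex.~8.1]{LP}, and
\cite[p.~455]{S}) are needed only to pass from this sequence to a basis of
$l_1$. For completeness we prove them after the Theorem.

\begin{fact}
The following hold:
\begin{itemize}
 \item[1)] The sequence $\{x_i\}_{i=1}^\infty$ is basic and monotone.
 \item[2)] It is conditional.
 \item[3)] The Banach--Mazur distance from $F_n$ to $l_1^n$ is at most $2$.
\end{itemize}
\end{fact}

\section{Results}

As in \cite{DM}, let $\mathfrak X=(\sum_{n=1}^\infty\oplus F_n)_1$, and let
$\{\tilde x_i\}_{i=1}^\infty$ list the bases $\{x_i\}_{i=1}^n$ of the summands
one after another. By the Fact, this is a conditional basis of a space
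isomorphic to $l_1$. A set of largest coefficients of a vector in
$\mathfrak X$ meets each summand in a set (possibly empty) of largest
coefficients of the corresponding component, and the norms of the components
add. Hence the next theorem shows that $\{\tilde x_i\}_{i=1}^\infty$ is
quasi-greedy. Its image under an isomorphism is a conditional quasi-greedy
basis of $l_1$.

\begin{theorem}
Let $S_1,S_2\subset\mathbb N$ be finite and disjoint, and suppose that
$|\alpha_j|\ge|\alpha_i|$ for all $j\in S_1$ and $i\in S_2$. Then
\begin{equation}\label{eq:main}
  \biggl\V\sum_{i\in S_1}\alpha_ix_i\biggr\V
  \le2\biggl\V\sum_{i\in S_1\cup S_2}\alpha_ix_i\biggr\V.
\end{equation}
\end{theorem}

\begin{proof}
Consider any finite sum $z=\sum\alpha_ix_i$, all absent coefficients
(including $\alpha_0$) being zero. Then $z(j)=\alpha_j-\frac12\alpha_{j'}$.
Since each $i$ is the parent of two integers,
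$\sum_j|\alpha_j|=\sum_j\frac12|\alpha_{j'}|$. Therefore
\begin{equation}\label{eq:norm}
  \V z\V=\sum_{j=1}^\infty\phi_j(z),\quad\text{where}\quad
  \phi_j(z)=\bigl|\alpha_j-\tfrac12\alpha_{j'}\bigr|
            +|\alpha_j|-\tfrac12|\alpha_{j'}|.
\end{equation}
By the triangle inequality,
\begin{equation}\label{eq:lower}
  \phi_j(z)\ge0\quad\text{and}\quad\phi_j(z)\ge2|\alpha_j|-|\alpha_{j'}|.
\end{equation}

Now let $x$ and $z$ be the sums on the left and on the right of
\eqref{eq:main}.
\begin{itemize}
 \item[a)] If $j\notin S_1$, then $\phi_j(x)=0$.
 \item[b)] If $j\in S_1$ and $j'\in S_1$, then $\phi_j(x)=\phi_j(z)$.
 \item[c)] If $j\in S_1$ and $j'\notin S_1$, then $\phi_j(x)=2|\alpha_j|$.
           Here $|\alpha_{j'}|\le|\alpha_j|$, so $\phi_j(z)\ge|\alpha_j|$ by
           \eqref{eq:lower}.
\end{itemize}
In each case $\phi_j(x)\le2\phi_j(z)$. Summing over $j$ gives
\eqref{eq:main}.
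\end{proof}

\begin{proof}[Proof of the Fact]
The term $\phi_j$ vanishes when $\alpha_j=0$, and it involves no coefficient
of index greater than $j$. So, for a finite sum $z=\sum\alpha_ix_i$,
\eqref{eq:norm} gives
$$
  \biggl\V\sum_{i=1}^n\alpha_ix_i\biggr\V=\sum_{j=1}^n\phi_j(z).
$$
This is nondecreasing in $n$, which proves 1). Also $\phi_j(z)\le2|z(j)|$ by
the triangle inequality, whence
$$
  \sum_{j=1}^n|z(j)|\le\V z\V\le2\sum_{j=1}^n|z(j)|\qquad(z\in F_n).
$$
As $\dim F_n=n$, this proves 3).

For 2) we use the usual test vectors (compare \cite{DM} and \cite{GHO}). The
set $L_k=\{2^k-1,\ldots,2^{k+1}-2\}$ has $2^k$ elements, and $j\in L_{k+1}$ if
and only if $j'\in L_k$. The vectors $v_k=2^{-k}\sum_{i\in L_k}e_i$ have norm
one and disjoint supports, and
$$
  u_k=2^{-k}\sum_{i\in L_k}x_i=v_k-v_{k+1}.
$$
Thus $\V\sum_{k=1}^nu_k\V=2$, whereas $\V\sum_{k=1}^n(-1)^ku_k\V=2n$.
\end{proof}

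\begin{remark}
Dilworth and Mitra also showed that the coefficient functionals are not
quasi-greedy. Their argument may be put as follows. Let $N=2^{n+1}-2$, and set
$$
  f=\sum_{i=1}^N(-1)^ix_i^*\quad\text{and}\quad g=\sum_{i=1}^{N/2}x_{2i}^*.
$$
Since $2i-1$ and $2i$ have the same parent, $f(z)=\sum_{j=1}^N(-1)^jz(j)$, and
so $\V f\V\le1$. Since $g(\sum_{k=1}^nu_k)=n/2$, we have $\V g\V\ge n/4$. But
$\mathcal G_{N/2}(f+\epsilon g)=(1+\epsilon)g$ for every $\epsilon>0$, so
$\{x_i^*\}_{i=1}^\infty$ is not quasi-greedy. The same estimates hold in the
summand $F_N^*$ of $\mathfrak X^*$, and they give the same conclusion for the
functionals of $\{\tilde x_i\}_{i=1}^\infty$.
\end{remark}

\begin{remark}
The proof of the Theorem also applies to the sequences of \cite{AAW}. Let
$0<p\le1$, arrange $\mathbb N$ as a rooted tree in which $i$ is the parent of
$d_i\ge d\ge2$ integers, and replace $x_i$ by
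$e_i-d_i^{-1/p}\sum_{j'=i}e_j\in l_p$. Then $\V z\V^p=\sum_j\phi_j(z)$, where
now
$$
  \phi_j(z)=\bigl|\alpha_j-d_{j'}^{-1/p}\alpha_{j'}\bigr|^p
            +|\alpha_j|^p-d_{j'}^{-1}|\alpha_{j'}|^p\ge0,
$$
the quantities involving $j'$ being zero at the root. Cases a) and b) are
unchanged. In case c), $\phi_j(x)=2|\alpha_j|^p$ and
$\phi_j(z)\ge2(1-1/d)|\alpha_j|^p$. Hence
$\V x\V^p\le\frac d{d-1}\V z\V^p$.
\end{remark}

We finish by finding the best constant for the original sequence. Nothing
above depends on this.

\begin{proposition}
The Theorem remains true with $5/3$ in place of $2$, and with no smaller
constant.
\end{proposition}

\begin{proof}
Let $x$ and $z$ be as in the proof of the Theorem. We may suppose that
$x\ne z$ and, by scaling, that $\max_{i\in S_2}|\alpha_i|=1$. Let
$E=\{\,j\in S_1:j'\notin S_1\,\}$. For $j\in E$, \eqref{eq:lower} gives
$\phi_j(x)=2|\alpha_j|\le\phi_j(z)+1$. Together with a) and b), this yields
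\begin{equation}\label{eq:E}
  \V x\V\le\V z\V+|E|.
\end{equation}

To estimate $|E|$, write $t^+=\max(t,0)$, and define for $i\ge0$
$$
  w_i=\begin{cases}
        |\alpha_i|-1&\text{if }i\in S_1,\\
        (|\alpha_i|-\frac12)^+&\text{if }i\notin S_1.
      \end{cases}
$$
In both cases $(|\alpha_i|-1)^+\le w_i\le(|\alpha_i|-\frac12)^+$. So, by
\eqref{eq:lower}, every $j\in\mathbb N$ satisfies
\begin{align*}
  2w_j-w_{j'}&\le(2|\alpha_j|-1)^+-(|\alpha_{j'}|-1)^+\\
             &\le(2|\alpha_j|-|\alpha_{j'}|)^+\le\phi_j(z).
\end{align*}
For $j\in E$ we have the better estimate
$$
  2w_j-w_{j'}\le2(|\alpha_j|-1)-\bigl(|\alpha_{j'}|-\tfrac12\bigr)
             \le\phi_j(z)-\tfrac32.
$$
The sequence $\{w_i\}$ is finitely supported and $w_0=0$, so
$\sum_{j=1}^\infty(2w_j-w_{j'})=0$. Therefore $\frac32|E|\le\V z\V$, and
\eqref{eq:E} gives $\V x\V\le\frac53\V z\V$.

For the lower bound, take
$$
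  S_1=L_1\cup L_3\cup\dots\cup L_{2n+1}\quad\text{and}\quad
  S_2=L_2\cup L_4\cup\dots\cup L_{2n}.
$$
Put $B=S_1\setminus L_{2n+1}$, and let $\alpha_i=2$ on $B$ and $\alpha_i=1$ on
$S_2\cup L_{2n+1}$. On the sets $L_1$, $B\setminus L_1$, and $L_{2n+1}$, the
values of $\phi_j(x)$ are $4,4,2$ and those of $\phi_j(z)$ are $4,3,1$,
respectively. Both vanish elsewhere. With $M=|B|=\frac23(4^n-1)$ we have
$|L_{2n+1}|=3M+2$, and so
$$
  \frac{\V x\V}{\V z\V}=\frac{10M+4}{6M+4}\longrightarrow\frac53
$$
as $n\to\infty$.
\end{proof}

\end{document}
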